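\documentclass[pra,twocolumn]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\ketbra}[2]{\left|#1\middle\rangle\middle\langle#2\right|}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rsix}{R_{\rm 6state}}
\newcommand{\Ksix}{K_{\rm 6state}}
\newcommand{\Rbb}{R_{\rm BB84}}
\newcommand{\Kbb}{K_{\rm BB84}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Observation}

\begin{document}

\title{Optimal key rates for quantum key distribution protocols with weak asymmetric noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the low-noise behavior of the best asymptotic key rates of the six-state and BB84 protocols, optimized over all two-way classical post-processing. For a Bell-diagonal state with infidelity $\varepsilon$ whose least likely Pauli error has probability $c$, the optimal six-state rate is $1-h(\varepsilon)-\varepsilon h(c/\varepsilon)$, up to a remainder of at most $\varepsilon^2\log(4/\varepsilon)$. The order of this remainder is exact. As a consequence, under explicit conditions on the noise, generating the key in the basis with the highest quantum bit error rate strictly outperforms every protocol in the other bases. For BB84 with error rates $Q_X$ and $Q_Z$, we show that the largest possible gain over the Shor--Preskill rate is of order $Q_XQ_Z\log(1/Q_XQ_Z)$. Finally, for states of rank three, we construct a classical post-processing whose rate agrees with the relative entropy of entanglement through second order in $\varepsilon$.
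\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant parties, Alice and Bob, turn quantum signals and public discussion into a key that is hidden from an eavesdropper, Eve. Once the signals are measured, the length of the key depends on the classical post-processing. It is natural to ask how much key the best post-processing can deliver.

The answer is not known even for the BB84~\cite{BB84} and six-state~\cite{Bruss} protocols. Their standard one-way rates are simple functions of the quantum bit error rates (QBERs)~\cite{SP00,Lo01}, but two-way communication does better. Advantage distillation raises the noise tolerance~\cite{Mau93,GL03,Chau,BA07}. The protocol of Watanabe \textit{et al.}~\cite{Watanabe} raises the rate at low noise as well, and further gains were found in Refs.~\cite{Tupkary,Du}.

With two-way communication, the rate depends on the basis in which the key is generated. Murta \textit{et al.}~\cite{Murta} observed that the basis with the \emph{highest} QBER is often the best one, and they related this choice to the DEJMPS entanglement distillation protocol~\cite{DEJMPS}. Their comparison of rates is numerical and concerns particular protocols. It leaves open whether a better post-processing in a less noisy basis could remove the advantage.

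Recent work has settled when the optimal rate is positive. Sun, Bhatti and Elkouss~\cite{SBE}, Mishra and Senthilkumar~\cite{MS}, and Shi \textit{et al.}~\cite{Shi} proved that repetition-code advantage distillation has the best possible noise threshold. The value of the optimal rate below the threshold is stated as an open problem in Ref.~\cite{Shi}. Upper bounds follow from separable approximations~\cite{MCL} and from the relative entropy of entanglement~\cite{Vedral,HHHO}. At low noise the latter is the best bound known to us. For BB84, and for the six-state protocol with depolarizing noise, it exceeds the known rates by a term linear in the QBER. This gap has the same order as the whole effect of the choice of basis.

In this article, we close the gap at that order. Our main result, Theorem~\ref{thm:main}, gives the optimal rate in each basis up to $O(\varepsilon^2\log(1/\varepsilon))$, where $\varepsilon$ is the infidelity of the distributed state. The upper bound applies the intrinsic information method~\cite{MW,CEHHOR} to an eavesdropper who forgets where the errors occurred but keeps her quantum information on the correct bits. It shows that the rate of Ref.~\cite{Watanabe} is optimal to first order, and it turns the observation of Ref.~\cite{Murta} into a theorem about all protocols at low noise. We also give two protocols that improve on Ref.~\cite{Watanabe} at the next order. One shows that the order of our remainder is exact. The other is optimal through second order for states of rank three.

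The rest of this section fixes the model. In Section~\ref{sec:results} we prove upper and lower bounds and apply them to the six-state protocol, to the choice of basis, and to BB84. In Section~\ref{sec:distil} we compare classical post-processing with entanglement distillation. Section~\ref{sec:experiments} discusses the consequences for implementations.

\subsection{Protocols and optimal key rates}

As in Ref.~\cite{Murta}, we use the asymptotic entanglement-based description. Alice and Bob share $n$ copies of
\begin{align}
\rho=\sum_{i,j\in\{0,1\}}\lambda_{ij}\ketbra{\Phi_{ij}}{\Phi_{ij}},
\end{align}
where $\ket{\Phi_{ij}}=(X^iZ^j\otimes I)\ket{\Phi^+}$, and Eve holds a purification. We write $\lambda_X=\lambda_{10}$, $\lambda_Y=\lambda_{11}$ and $\lambda_Z=\lambda_{01}$ for the probabilities of the three Pauli errors, and $a\geq b\geq c$ for the same numbers in decreasing order. Their sum is $\varepsilon=1-\lambda_{00}$, and we assume $0<\varepsilon\leq 1/2$. The QBER in the basis $M\in\{X,Y,Z\}$ is
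\begin{align}
Q_M=\varepsilon-\lambda_M .
\end{align}
We denote by $M^*$ a basis with the highest QBER, so that $\lambda_{M^*}=c$.

The protocols have three steps.
\begin{enumerate}
\item \textbf{Measurement:} Each party measures each qubit in a randomly chosen basis. The distribution of the bases can be biased at will. Bob flips his $Y$-basis outcomes.
\item \textbf{Announcement and estimation:} The bases are made public. A vanishing fraction of the rounds is used to estimate the QBERs, which we treat as known.
\item \textbf{Post-processing:} Alice and Bob run an arbitrary classical protocol, with private randomness and any number of authenticated public messages in both directions.
\end{enumerate}
A rate, in bits per copy of $\rho$, is achievable if the output approaches, in trace distance, a pair of identical uniform keys independent of Eve's system and of the messages.

We write $K_M$ for the supremum of the achievable rates when the key is generated in the basis $M$, and $\Ksix$ when any mixture of the three bases is allowed. For $\Kbb$ only the $X$ and $Z$ bases are allowed, and one protocol must work for all $\rho$ with the given $Q_X$ and $Q_Z$. Our lower bounds are stated for this model of independent copies. Our upper bounds use a particular attack, so they also bind protocols that are secure against general attacks.

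The one-way rates~\cite{SP00,Lo01} are
\begin{align}
\Rsix&=1-H(\{\lambda_{ij}\}),\\
\Rbb&=1-h(Q_X)-h(Q_Z),
\end{align}
where $H$ is the Shannon entropy, $h$ is the binary entropy, and logarithms are in base 2.

A change of basis only permutes $\lambda_X,\lambda_Y,\lambda_Z$, so we carry out the derivations for $M=Z$. Put
\begin{align}
q=Q_Z,\qquad p_0=\frac{\lambda_{01}}{1-q},\qquad p_1=\frac{\lambda_{11}}{q}.
\end{align}
We take $q>0$, since for $q=0$ the one-way rate $1-h(\varepsilon)$ meets the upper bound below. Let $x$ and $y$ be the outcomes of Alice and Bob. The bit $x$ is uniform. The error $s=x\oplus y$ is independent of $x$ and equals 1 with probability $q$. Measuring the purification $\sum_{ij}\sqrt{\lambda_{ij}}\ket{\Phi_{ij}}\ket{i,j}$ leaves Eve, up to a fixed unitary, with the state $\ket{s}\otimes\ket{\varphi^s_x}$, where
\begin{align}\label{eq:eve}
\ket{\varphi^s_x}=\sqrt{1-p_s}\ket{0}+(-1)^x\sqrt{p_s}\ket{1}.
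\end{align}
In particular, Eve knows the positions of the errors.

\section{Results}\label{sec:results}

\subsection{Key rates for arbitrary post-processing}

Our upper bound is expressed through the function
\begin{align}
\Delta(d)=2h\!\left(\frac{1-\sqrt{1-4d}}{2}\right),\qquad 0\leq d\leq \frac14 .
\end{align}

\begin{prop}\label{prop:upper}
For each basis $M$,
\begin{align}\label{eq:upper}
K_M\leq U_M:=1-h(Q_M)-h(\lambda_M)+\Delta(Q_M\lambda_M).
\end{align}
A protocol that uses several bases has rate at most the largest $U_M$ among them.
\end{prop}

\begin{proof}
Let Eve apply a channel to her system in each round, with output $F$. A protocol that is secure against her original system is secure against $F^n$, and its rate is at most $I(x:y|F)$~\cite{CEHHOR}. We recall the argument. Let $A$ and $B$ be the data held by Alice and Bob, and let $T$ be the messages sent so far. Initially $I(A:B|F^nT)=nI(x:y|F)$. Local processing cannot increase this quantity. Neither can a message $m$ computed from $A$, because
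\begin{align*}
I(A:B|F^nT)=I(m:B|F^nT)+I(A:B|F^nTm),
\end{align*}
and the same holds for Bob's messages. For an ideal key of $l$ bits the quantity equals $l$. By continuity of the conditional entropy~\cite{AF}, it is at least $(1-o(1))l$ for the actual key.

We choose the following channel. Eve reads $s$. If $s=0$ she keeps the qubit $\ket{\varphi^0_x}$, and if $s=1$ she replaces her qubit by $\ket{0}$. She then discards $s$.

Given both $x$ and $y$, the qubit $F$ is pure. Given $x$ alone, its state is
\begin{align}
\sigma_x&=(1-q)\ketbra{\varphi^0_x}{\varphi^0_x}+q\ketbra{0}{0}\nonumber\\
&=\begin{pmatrix}1-\lambda_{01}&(-1)^x\sqrt{\lambda_{00}\lambda_{01}}\\ (-1)^x\sqrt{\lambda_{00}\lambda_{01}}&\lambda_{01}\end{pmatrix}.
\end{align}
Given $y$ alone, its state is $\sigma_y$. Since $\det\sigma_x=q\lambda_{01}$, each of these states has entropy $\Delta(q\lambda_{01})/2$. Their average is diagonal and has entropy $h(\lambda_{01})$. Writing $H$ also for the von Neumann entropy, we obtain
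\begin{align*}
I(x:y|F)&=H(xF)+H(yF)-H(xyF)-H(F)\\
&=2+\Delta(q\lambda_{01})-[1+h(q)]-h(\lambda_{01}),
\end{align*}
which is $U_Z$.

If several bases are used, Eve chooses her channel after they are announced. In a round with different bases, $x$ and $y$ are independent because $\rho$ is Bell-diagonal. There Eve discards everything, and the round contributes zero. A round in which both parties use $M$ contributes $U_M\geq0$. This proves the second claim.
\end{proof}

We will estimate $\Delta$ with an elementary lemma.

\begin{lem}\label{lem:entropy}
For $0<\xi\leq1/2$ and $u=\xi(1-\xi)$, write $h(\xi)=u[\log(1/u)+\psi(\xi)]$. Then $\log\ee\leq\psi(\xi)\leq2$, and $\psi(\xi)<1.511$ if $u\leq0.01$. In particular,
\begin{align}\label{eq:Delta}
\Delta(d)\leq 2d\log(4/d).
\end{align}
\end{lem}

\begin{proof}
Direct substitution gives $\psi(\xi)=f(\xi)+f(1-\xi)$, with
\begin{align*}
f(\xi)=\frac{\xi\log(1/\xi)}{1-\xi}=\log\ee\int_0^1\frac{\xi\,dt}{t+(1-t)\xi}.
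\end{align*}
The integrand is concave in $\xi$ and at most 1. Hence $\psi$ is concave and symmetric about $1/2$, so it increases from $\psi(0^+)=\log\ee$ to $\psi(1/2)=2$. If $u\leq0.01$, then $\xi<0.0102$ and $\psi(\xi)\leq f(0.0102)+\log\ee<1.511$.
\end{proof}

\subsection{Key rates for protocols with adaptive parity checks}

We now turn to lower bounds. In this subsection $x,y,s\in\mathbb{F}_2^N$ denote blocks of $N$ outcomes and their errors.

A \emph{check} is a set of positions, identified with its indicator vector $v$. Its \emph{answer} is $v\cdot s$, and we call the set odd or even according to this answer. A \emph{parity scheme} is a finite deterministic rule that, given the previous answers, either stops or selects the next check. Each check is labeled \emph{open} or \emph{hashed}. For an open check, Alice announces $v\cdot x$. For a hashed check, she only sends a hash of these parities over many blocks. The scheme is \emph{admissible} if
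\begin{itemize}
\item[(a)] the answer to each open check is uniform given the previous answers, and
\item[(b)] at the end, all error patterns consistent with the answers are equally likely.
\end{itemize}

Let $\cS$ be the span of all the checks that were made, and let $\cL\subseteq\cS$ be the span of the open ones. Both are functions of $s$. For fixed $s$ and a subspace $\cW$, let $J_s(\cW)$ be the mutual information between the parities $(v\cdot x)_{v\in\cW}$ and Eve's state $\bigotimes_i\ket{\varphi^{s_i}_{x_i}}$. This quantity is nondecreasing in $\cW$, and it is additive over subspaces supported on disjoint sets of positions.

\begin{lem}\label{lem:scheme}
An admissible parity scheme achieves the rate
\begin{align}\label{eq:scheme}
1-h(q)-\frac1N\,\EE\big[J_s(\cS)-J_s(\cL)\big].
\end{align}
Apart from the final key length, the protocol depends on $\rho$ only through $q$.
\end{lem}

\begin{proof}
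Run the scheme on many blocks in parallel, one step at a time. For the hashed checks of a given step, Alice sends a random linear hash of her parities. Bob subtracts the hash of his own parities and decodes the answers, using the earlier answers as side information. By the Slepian--Wolf theorem~\cite{SW}, this succeeds with probability tending to one if the hash length per block exceeds the conditional entropy of those answers. After each step Bob announces the answers. They are functions of $s$, so they tell Eve nothing new. We may assume that all decodings are correct, at the cost of a vanishing error.

Let $w$ be the list of answers in a block. By (a), each open check is linearly independent of the earlier checks and contributes one bit to $H(w)$. The hashes therefore have total length $H(w)-\EE\dim\cL$ per block, up to an arbitrarily small excess. By (b), $H(s|w)=N-\EE\dim\cS$, so this length is
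\begin{align}\label{eq:leak}
Nh(q)-N+\EE[\dim\cS-\dim\cL].
\end{align}

Both parties now know Alice's parities on $\cS$. Their entropy, conditioned on Eve's system and on the open parities, is
\begin{align}\label{eq:entropy}
\EE\big[\dim\cS-J_s(\cS)-\dim\cL+J_s(\cL)\big].
\end{align}
These variables are independent and identically distributed across blocks. Privacy amplification then extracts, asymptotically, this conditional entropy minus the length of the remaining messages~\cite{Renner}. Subtracting \eqref{eq:leak} from \eqref{eq:entropy} gives the claim.
\end{proof}

An open check thus costs nothing extra when its answer is uniform, and it can remove information that Eve already has. This principle comes from the entanglement distillation protocols of Vollbrecht and Verstraete~\cite{VV} and of Hostens, Dehaene and De Moor~\cite{HDM}. The following subroutine adapts the repeated halving of Ref.~\cite{HDM}, which also resembles the binary search of Cascade~\cite{BS94}.

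\medskip
\noindent\textbf{Protocol I: Bisection.} The input is a list of $2^D$ disjoint sets of positions. They form the leaves of a complete binary tree, and each node is the union of the leaves below it.
\begin{enumerate}
\item Make a hashed check on the root.
\item Visit the internal nodes level by level, from the root down. At each node, check its left child. The check is open if the node is odd, and hashed if it is even.
\end{enumerate}

The checks span the same space as the leaves, so the error parity of every leaf is known at the end. We call a set \emph{exposed} if it lies in $\cL$. Define
\begin{align}
o_m(r)&=\tfrac12\big[1-(1-2r)^{2^m}\big],\\
\beta(r)&=r-\sum_{m\geq1}4^{-m}o_m(r).
\end{align}

\begin{lem}\label{lem:bisect}
Suppose that, given all earlier answers, the leaves are independently odd with probability $r$. Then the open checks of Protocol I satisfy (a). As $D\to\infty$, the expected fraction of leaves that are odd and not exposed is at most $\beta(r)+o(1)$. Moreover,
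\begin{align}\label{eq:beta}
0\leq\beta(r)\leq r^2\log(4/r).
\end{align}
\end{lem}

\begin{proof}
When a node is visited, every previous check of the protocol either contains it or is disjoint from it. Its two children are therefore exchangeable. If the node is odd, exactly one child is odd, so the answer is uniform.

A node of height $m$ is odd with probability $o_m=o_m(r)$. Starting from an odd node of height $m\geq1$, follow the odd child until a leaf is reached. By symmetry, the path turns left once and then right $m-1$ times with probability $2^{-m}$. In that case the leaf is exposed. Indeed, the first left child is an open check, and each later node on the path is the sum of its parent and an open check. Distinct starting nodes give distinct leaves in this way. There are $2^{-m}$ nodes of height $m$ per leaf, so the expected fraction of exposed odd leaves is at least $\sum_{m=1}^D4^{-m}o_m$.

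The identity $o_m^2=o_m-o_{m+1}/2$ gives $\beta(r)=\sum_{m\geq0}4^{-m}o_m^2\geq0$. For $r\leq1/2$ we have $o_m\leq\min(2^mr,1/2)$. At most $\log(1/r)$ terms have $2^mr<1/2$, and each is at most $r^2$. The other terms sum to at most $4r^2/3$. This proves \eqref{eq:beta} for $r\leq1/2$. For $r>1/2$ it follows from $\beta(r)\leq r\leq2r^2$.
\end{proof}

Watanabe \textit{et al.}~\cite{Watanabe} use a different way of saving key: from a pair with exactly one error they keep only the parity, and they never locate the error. The two savings can be combined.

\medskip
\noindent\textbf{Protocol II: Pairs with bisection.} The block consists of $2^D$ pairs of positions.
\begin{enumerate}
\item Run Protocol I with the pairs as leaves.
\item In each even pair, make a hashed check on the first position. Leave the odd pairs unresolved.
\end{enumerate}

Write $p_0\star p_1=p_0(1-p_1)+p_1(1-p_0)$ and
\begin{align}
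\kappa&=h(p_0)+h(p_1)-h(p_0\star p_1),\\
\gamma(q)&=q(1-q)-\tfrac12\beta\big(2q(1-q)\big).\label{eq:gamma}
\end{align}
The definition of $\beta$ shows that $\gamma(q)>0$. If $z_0$ and $z_1$ are independent bits with means $p_0$ and $p_1$, then $\kappa=H(z_0|z_0\oplus z_1)=H(z_1|z_0\oplus z_1)$. Hence
\begin{align}\label{eq:kappa}
0\leq\kappa\leq\min\{h(p_0),h(p_1)\},
\end{align}
and $\kappa>0$ for every state of rank four.

\begin{prop}\label{prop:lower}
As $D\to\infty$, Protocol II achieves the rate
\begin{align}\label{eq:lower}
R_{\rm II}={}&1-h(q)-(1-q)^2h(p_0)-q^2h(p_1)\nonumber\\
&-[q(1-q)-\gamma(q)]\,\kappa .
\end{align}
\end{prop}

\begin{proof}
Condition (a) follows from Lemma~\ref{lem:bisect} with $r=2q(1-q)$. At the end, the only uncertainty is which position of each odd pair carries the error. All these patterns have the same weight, so (b) holds.

The space $\cS$ is spanned by the single positions of the even pairs and by the indicator vectors of the odd pairs. By \eqref{eq:eve}, a single position $i$ contributes $h(p_{s_i})$ to $J_s(\cS)$. For an odd pair, Eve's average state has entropy $h(p_0)+h(p_1)$. Given Alice's parity, her state is an equal mixture of two pure states with overlap $(1-2p_0)(1-2p_1)$, and it has entropy $h(p_0\star p_1)$. An odd pair therefore contributes $\kappa$.

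By monotonicity and additivity, $J_s(\cL)$ is at least $\kappa$ times the number of exposed odd pairs. In the limit, the last term of \eqref{eq:scheme} is thus at most
\begin{align*}
(1-q)^2h(p_0)+q^2h(p_1)+\tfrac12\beta\big(2q(1-q)\big)\kappa
\end{align*}
in absolute value. This gives \eqref{eq:lower}.
\end{proof}

The rate of Ref.~\cite{Watanabe} is the larger of the rate of advantage distillation with blocks of size two, which is at most $1/2$, and
\begin{align}\label{eq:RW}
R_{\rm W}=\Rsix+q(1-q)\,h(p_0\star p_1).
\end{align}
Rearranging \eqref{eq:lower} gives $R_{\rm II}=R_{\rm W}+\gamma(q)\kappa$. So $R_{\rm II}>R_{\rm W}$ for every state of rank four.

\subsection{Optimal key rate of the six-state protocol}

Define $G(u,v)=(u+v)\,h\big(u/(u+v)\big)$. This function is symmetric and satisfies $\partial_vG=\log(1+u/v)$, so it is nondecreasing and concave in each argument. Let $G_M$ be its value on the probabilities of the two Pauli errors that flip the outcome in the basis $M$. Thus $G_Z=G(\lambda_X,\lambda_Y)=qh(p_1)$, and the largest of the three values is $G_{M^*}=G(a,b)$.

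\begin{thm}\label{thm:main}
For every basis $M$, with $p_0=\lambda_M/(1-Q_M)$,
\begin{align}
K_M&\geq\Rsix+(1-Q_M)G_M+\gamma(Q_M)h(p_0),\label{eq:mainlow}\\
K_M&\leq\Rsix+G_M+\Delta(Q_M\lambda_M).\label{eq:mainup}
\end{align}
Consequently,
\begin{align}
K_M&=\Rsix+G_M+\zeta_M,\label{eq:KM}\\
\Ksix&=1-h(\varepsilon)-\varepsilon h(c/\varepsilon)+\zeta,\label{eq:Ksix}
\end{align}
where $\zeta_M$ and $\zeta$ lie in $[-\varepsilon^2,\ \varepsilon^2\log(4/\varepsilon)]$.
\end{thm}

\begin{proof}
By the grouping rule for the entropy,
\begin{align}\label{eq:group}
\Rsix+G_M&=1-H(\{1-\varepsilon,\lambda_M,Q_M\})\nonumber\\
&=1-h(Q_M)-(1-Q_M)h(p_0)\nonumber\\
&=1-h(\varepsilon)-\varepsilon h(\lambda_M/\varepsilon).
\end{align}
Inserting $\kappa\leq h(p_0)$ into \eqref{eq:lower} and comparing with the second line gives \eqref{eq:mainlow}. Concavity gives $(1-Q_M)h(p_0)\leq h(\lambda_M)$, so $U_M$ is at most the right-hand side of \eqref{eq:mainup}.

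For the remainder, note that $Q_MG_M\leq Q_M^2\leq\varepsilon^2$ and $Q_M\lambda_M\leq\varepsilon^2/4$. By \eqref{eq:Delta}, $\Delta(Q_M\lambda_M)\leq\varepsilon^2\log(4/\varepsilon)$. This proves \eqref{eq:KM}. Finally, $K_{M^*}\leq\Ksix\leq\max_MU_M$, and the last line of \eqref{eq:group} gives \eqref{eq:Ksix}.
\end{proof}

Equation~\eqref{eq:group} has a simple interpretation. The one-way rate pays for the entropy of all four Bell states. With optimal two-way processing, Alice and Bob no longer pay, to first order, for distinguishing the two errors that flip their key bit. No post-processing saves more than this.

The order of the remainder cannot be reduced.

\begin{cor}\label{cor:sharp}
Let $\varepsilon\to0$ with fixed positive ratios $a:b:c$. Then
\begin{align}
1-o(1)\leq\frac{\zeta_M}{Q_M\lambda_M\log(1/\varepsilon)}\leq4+o(1).
\end{align}
In particular, for depolarizing noise with QBER $Q\to0$,
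\begin{align}
\Ksix=\Rsix+Q+\Theta\big(Q^2\log(1/Q)\big).
\end{align}
\end{cor}

\begin{proof}
By \eqref{eq:beta}, $\gamma(Q_M)=(1-o(1))Q_M$. We also have $h(p_0)=(1+o(1))\lambda_M\log(1/\varepsilon)$ and $Q_MG_M=O(\varepsilon^2)$. The two bounds now follow from \eqref{eq:mainlow}, \eqref{eq:mainup} and \eqref{eq:Delta}. For depolarizing noise all the $U_M$ coincide and $G_M=Q$.
\end{proof}

In the same limit, $R_{\rm W}=\Rsix+G_M+O(\varepsilon^2)$. The protocol of Ref.~\cite{Watanabe} is therefore optimal to first order, but it misses the term of order $\varepsilon^2\log(1/\varepsilon)$.

\subsection{Optimal key generation basis}

By Theorem~\ref{thm:main}, any two bases satisfy
\begin{align}\label{eq:diff}
|K_M-K_{M'}-(G_M-G_{M'})|\leq\varepsilon^2\log(8/\varepsilon).
\end{align}
For fixed positive ratios $a:b:c$, the difference $G_M-G_{M'}$ is proportional to $\varepsilon$ and has the sign of $Q_M-Q_{M'}$. So, for small $\varepsilon$, the optimal rates of the three bases are ordered in the same way as their QBERs. The next theorem gives explicit conditions.

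\begin{thm}\label{thm:basis}
Suppose that $b>0$ and that one of the following holds:
\begin{itemize}
\item[(i)] $c/b\leq1-8\varepsilon\log(3/\varepsilon)$;
\item[(ii)] $c=0$ and $\varepsilon\leq1/5$.
\end{itemize}
Then Protocol II in the basis $M^*$ achieves a rate strictly larger than $K_M$ for both $M\neq M^*$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the rate $R_{\rm II}$ in the basis $M^*$ minus $U_M$. We show that $\Gamma>0$.

(i) For $M\neq M^*$ we have $G_M\leq G(a,c)$ and $Q_M\lambda_M\leq2ab$. The estimates in the proof of Theorem~\ref{thm:main} give
\begin{align*}
\Gamma\geq G(a,b)-G(a,c)-\varepsilon G(a,b)-4ab\log\frac{2}{ab}.
\end{align*}
Put $\theta=\log(1+a/b)\geq1$. Concavity gives $G(a,b)-G(a,c)\geq(b-c)\theta$. Next,
\begin{align*}
G(a,b)=b\theta+a\log(1+b/a)\leq b(\theta+\log\ee)\leq\tfrac52b\theta.
\end{align*}
Since $a\log(2/a^2)$ increases for $a\leq1/2$,
\begin{align*}
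4ab\log\frac{2}{ab}&=4b\Big[a\log\frac ab+a\log\frac{2}{a^2}\Big]\\
&\leq8b\theta\varepsilon\big[1+\log(1/\varepsilon)\big].
\end{align*}
Hence $\Gamma\geq b\theta\big[1-c/b-\varepsilon(10.5+8\log(1/\varepsilon))\big]$. This is positive because $8\log3>10.5$.

(ii) Put $\xi=b/\varepsilon$ and $u=\xi(1-\xi)$, so that $ab=\varepsilon^2u\leq0.01$. In the basis $M^*$ we have $p_0=\kappa=0$, and so $R_{\rm II}=1-h(\varepsilon)-\varepsilon^2h(\xi)$. Both other bases have $U_M=1-h(a)-h(b)+\Delta(ab)$. Moreover,
\begin{align*}
&h(a)+h(b)-h(\varepsilon)-\varepsilon h(\xi)\\
&\qquad=\int_0^a\!\!\int_0^b\frac{\log\ee}{1-t-t'}\,dt'\,dt\geq ab\log\ee.
\end{align*}
Therefore $\Gamma\geq\varepsilon(1-\varepsilon)h(\xi)+ab\log\ee-\Delta(ab)$.

Put $\eta=h(\xi)/u$. The standard inequality $h(\xi)\geq4\xi(1-\xi)$ gives $\eta\geq4$. Lemma~\ref{lem:entropy} gives $\eta-\log(1/u)\geq\log\ee$ and $\Delta(ab)\leq2ab[\log(1/ab)+1.511]$. With $\tau=1/\varepsilon\geq5$,
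\begin{align*}
\frac{\Gamma}{ab}&\geq(\tau-1)\eta-2\log\frac1u+\log\ee-4\log\tau-3.022\\
&\geq4(\tau-3)+3\log\ee-4\log\tau-3.022.
\end{align*}
The last expression increases for $\tau\geq5$ and exceeds $0.018$ at $\tau=5$.
\end{proof}

Some restriction on $c/b$ is necessary, because for $b=c$ the two noisiest bases are equivalent. Condition (i) excludes only a window of ratios near this tie, and the window closes as $\varepsilon\to0$.

Case (ii) includes the state with $Q_X=Q_Z=0.1$ and $Q_Y=0.2$, the endpoint of the family studied in Ref.~\cite{Murta}. For this state,
\begin{align}
\begin{split}
K_Y&\geq1-h(0.2)-0.04>0.238,\\
K_X=K_Z&\leq1-2h(0.1)+\Delta(0.01)<0.225.
\end{split}
\end{align}
No post-processing of the data with $10\%$ errors can match what is obtained from the data with $20\%$ errors.

For the explicit rate \eqref{eq:RW}, the comparison can be settled at every noise level.

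\begin{fact}
The rate $R_{\rm W}$ is always maximized by the basis with the highest QBER.
\end{fact}

\begin{proof}
The last term of \eqref{eq:RW} equals $G(\lambda_{00}\lambda_{10}+\lambda_{01}\lambda_{11},\,\lambda_{00}\lambda_{11}+\lambda_{01}\lambda_{10})$. Put $\mu_1=\lambda_{00}a+bc$, $\mu_2=\lambda_{00}b+ac$ and $\mu_3=\lambda_{00}c+ab$. In order of decreasing QBER, the three bases give $G(\mu_1,\mu_2)$, $G(\mu_1,\mu_3)$ and $G(\mu_2,\mu_3)$. The claim follows from $\mu_1-\mu_2=(\lambda_{00}-c)(a-b)\geq0$ and $\mu_2-\mu_3=(\lambda_{00}-a)(b-c)\geq0$.
\end{proof}

\subsection{Optimal key rate of the BB84 protocol}

In BB84, Eve is free to choose $\lambda_Y=0$. This makes $G_X=G_Z=0$ and removes the first-order gain in both available bases.

\begin{thm}\label{thm:bb84}
Let $0<Q_X\leq Q_Z\leq1/4$ and $d=Q_XQ_Z$. Then
\begin{align}\label{eq:bb84}
Q_Z\,h(Q_X)\leq\Kbb-\Rbb\leq\Delta(d).
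\end{align}
In particular,
\begin{align}\label{eq:bb84order}
\frac d2\log\frac1d\leq\Kbb-\Rbb\leq2d\log\frac4d .
\end{align}
\end{thm}

\begin{proof}
The state with $\lambda_X=Q_Z$, $\lambda_Y=0$ and $\lambda_Z=Q_X$ has the observed QBERs. For it, $U_X=U_Z=\Rbb+\Delta(d)$, and Proposition~\ref{prop:upper} gives the upper bound.

For the lower bound, run Protocol II in the $Z$-basis, and put $r=2q(1-q)$. Since $q\leq1/4$, we have $3q/2\leq r\leq3/8$. The numbers $o_m(r)$ increase with $m$, so
\begin{align*}
\gamma(q)=\frac12\sum_{m\geq1}4^{-m}o_m(r)\geq\frac{r(1-r)}{3}\geq\frac{5q}{16}\geq q^2.
\end{align*}
Inserting this and $\kappa\leq h(p_1)$ into \eqref{eq:lower} yields
\begin{align*}
R_{\rm II}&\geq1-h(q)-(1-q)\big[(1-q)h(p_0)+qh(p_1)\big]\\
&\geq1-h(Q_Z)-(1-Q_Z)h(Q_X).
\end{align*}
The last step uses concavity and $(1-q)p_0+qp_1=Q_X$. The bound holds for every compatible state, and by Lemma~\ref{lem:scheme} one protocol serves them all. Equation~\eqref{eq:bb84order} follows from \eqref{eq:Delta}, $h(Q_X)\geq Q_X\log(1/Q_X)$ and $Q_X^2\leq d$.
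\end{proof}

The Shor--Preskill rate is thus optimal to first order among all two-way protocols. For equal QBERs, $\Kbb=1-2h(Q)+\Theta(Q^2\log(1/Q))$.

\section{Classical post-processing and entanglement distillation}\label{sec:distil}

Suppose now that Alice and Bob may apply arbitrary local quantum operations before they measure, for instance DEJMPS followed by any other distillation step. Their key rate is still bounded by the relative entropy of entanglement~\cite{HHHO}, which equals $1-h(\varepsilon)$ for our states~\cite{Vedral}. Barber and Pirandola~\cite{BP} showed that, when $c=0$, entanglement can be distilled at this rate with the larger class of operations that completely preserve positivity of the partial transpose.

For $c=0$, the rates $R_{\rm W}$ and $R_{\rm II}$ in the basis $M^*$ fall short of $1-h(\varepsilon)$ by $\varepsilon^2h(b/\varepsilon)$. The loss comes from pairs that contain two errors. The next protocol makes such pairs rare by forming pairs only inside sets that are already known to be odd.

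\medskip
\noindent\textbf{Protocol III: Delayed pairing.} The block is an array of many rows, each of even length $k$. All rows start active, with all their positions unread.
\begin{enumerate}
\item Make a hashed check on each row.
\item For $m=k,k-1,\ldots,1$, every active row has $m$ unread positions, whose joint error parity is known. Do the following.
\begin{enumerate}
\item If $m$ is even, retire each active row whose unread part is odd. Split that part into consecutive pairs. Make a hashed check on each pair, and then on the first position of each even pair.
\item Sort the remaining active rows into two classes by the parity of their unread part. In each class, form groups of $2^D$ rows. Read the first unread position of each row by running Protocol I on each group, with these positions as leaves. For the fewer than $2^D$ leftover rows, read that position with a hashed check.
\end{enumerate}
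\end{enumerate}

\begin{thm}\label{thm:rank3}
For states with $c=0$, uniformly in the ratio $a:b$,
\begin{align}
0\leq1-h(\varepsilon)-K_{M^*}=O\big(\varepsilon^{5/2}\log^2(1/\varepsilon)\big).
\end{align}
\end{thm}

\begin{proof}
The first inequality is Proposition~\ref{prop:upper}. For the estimate, apply Protocol III in the basis $M^*$, where $q=\varepsilon$ and $p_0=\kappa=0$.

At the start of each step 2(b), the span of the checks made so far has a basis of vectors supported in single rows. The rows are therefore independent given the answers. Within a class, the positions about to be read have the same error probability. Lemma~\ref{lem:bisect} applies and gives condition (a). At the end, only the location of the error within each odd pair is unknown, which gives (b).

As in Proposition~\ref{prop:lower}, $\cS$ is spanned by single positions and by odd pairs. Correct positions and odd pairs now contribute nothing to $J_s$. Hence $J_s(\cS)-J_s(\cL)$ is at most the number of errors that are neither exposed nor in an odd pair. We bound the expected number of such errors per row. We let the number of rows tend to infinity first, so that leftover rows are negligible, and then let $D\to\infty$.

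Assume $kq\leq1/2$, and let $\pi_m$ be the unconditioned probability that $m$ given positions form an odd set. Then $\pi_m\leq1/2$ and
\begin{align*}
mq/2\leq mq(1-q)^{m-1}\leq\pi_m\leq mq .
\end{align*}
We use \eqref{eq:beta}, whose right-hand side increases on $(0,2]$. There are three contributions.

\emph{Even class.} The position being read has error probability $q\pi_{m-1}/(1-\pi_m)\leq2kq^2$. Summed over $m$, the contribution is at most $4k^3q^4\log(2/kq^2)$.

\emph{Odd class.} This class is empty for even $m$. If a row belongs to it at odd $m$, its unread part was even at step $m+1$. The position read at that step was then an error, and the last $m$ positions are odd. This event has probability at most $q\pi_m\leq mq^2$. The next position has error probability $q(1-\pi_{m-1})/\pi_m\leq2/m$. The contribution is at most
\begin{align*}
\sum_{m=1}^{k}mq^2\,\frac{4}{m^2}\log(2m)=O(q^2\log^2k).
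\end{align*}

\emph{Retired rows.} An error in the paired part is counted only if its pair contains two errors. That part is odd, so the row contains a third error. Each of the $k/2$ possible pairs has this property with probability at most $q^2\cdot kq$. The contribution is at most $k^2q^3$.

Dividing by $k$ and applying Lemma~\ref{lem:scheme}, we find that $1-h(q)-K_{M^*}$ is at most
\begin{align*}
4k^2q^4\log\frac{2}{kq^2}+O\!\left(\frac{q^2\log^2k}{k}\right)+kq^3 .
\end{align*}
For small $q$, the choice $k=2\lceil q^{-1/2}\rceil$ satisfies $kq\leq1/2$ and gives the result.
\end{proof}

Murta \textit{et al.} showed that advantage distillation in the basis $M^*$ reproduces the key rate of one round of DEJMPS~\cite{Murta}. By Theorem~\ref{thm:rank3}, for states of rank three, classical post-processing in this basis matches \emph{every} protocol of local quantum operations and classical communication through second order in $\varepsilon$. In the other two bases, by \eqref{eq:KM}, it falls short by $G(a,b)+O(\varepsilon^2\log(1/\varepsilon))$. The separation between classical and quantum processing, established near the threshold in Refs.~\cite{SBE,MS,Shi}, is therefore present in those bases at arbitrarily low noise.

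\section{Implications for experimental implementations}\label{sec:experiments}

Our bounds tell a designer how much can still be gained by changing the post-processing. For BB84 with $Q_X=Q_Z=1\%$, Theorem~\ref{thm:bb84} places the best gain over the Shor--Preskill rate between $0.0008$ and $0.0031$ bits per pair. The relative entropy bound allowed a gain of $0.02$. For the six-state protocol with all QBERs equal to $1\%$, the best gain over $\Rsix$ lies between $0.0099$ and $0.0117$, where the relative entropy bound allowed more than $0.023$.

The choice of basis matters most for biased noise, such as that of quantum repeaters whose memories dephase~\cite{Rozpedek}. If $Z$ errors dominate over a weaker depolarizing background, the $Z$-basis has the lowest QBER. Equation~\eqref{eq:diff} shows that, for weak noise, it is also the worst basis for the key, however the data are processed.

These conclusions assume single-qubit signals and reconciliation at the Shannon limit. A code that leaks a fixed factor more than this limit adds a penalty proportional to $h(Q_M)$, which at very low noise outweighs $G_M$. Protocols II and III are designed for the asymptotic analysis. We have not treated finite-size effects or decoy states, and we do not claim that these protocols outperform those of Refs.~\cite{Tupkary,Du} at moderate noise.

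Two questions remain open. Corollary~\ref{cor:sharp} and Theorem~\ref{thm:bb84} fix the coefficient of the next term only within a factor of four. We also do not know whether the basis with the highest QBER maximizes $K_M$ for every entangled Bell-diagonal state.

\end{document}
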